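\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\crr}{\operatorname{cr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{The Cactus Rank of Tensors of High Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every tensor in $(\CC^{n+1})^{\otimes k}$ has cactus rank $O(k^5(2n+1)^{k/2})$, uniformly in $k$ and $n$. The bound that Ga\l{}\k{a}zka obtained from multigraded apolarity is, for even $k$, at least of order $(4n)^{k/2}/\sqrt k$. We also prove a matching lower bound: for even $k$ and large $n$, a general tensor has cactus rank at least $(2n)^{k/2}/(3k^6)$. In this range the generic and the maximal cactus rank are therefore determined up to a power of $k$. A second construction lowers the leading coefficient of Ga\l{}\k{a}zka's bound for every $k\geq4$, for instance from $6n^2$ to $4n^2$ for $k=4$.
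\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

The cactus rank $\crr(F)$ of a point $F$ with respect to a projective variety $X$ is the least length of a finite subscheme of $X$ whose linear span contains $F$. See \cite[Chapter 5]{IK} and \cite{BB} for its origin and basic properties. Its maximal value limits the lower bounds on border rank that can be proven with matrices of linear forms, see \cite{Bu}.

Bernardi and Ranestad \cite{BR} bounded the cactus rank of a form by the length of the apolar algebra of its dehomogenization. Ga\l{}\k{a}zka extended this to smooth projective toric varieties and deduced a numerical bound for Segre--Veronese varieties \cite[Theorem 1.3 and Corollary 1.4]{Ga}, which is stronger than the one in \cite{BBG}. For the Segre embedding of $(\PP^n)^k$, that is, for tensors $F\in(\CC^{n+1})^{\otimes k}$, it reads
\begin{equation}\label{eq:old}
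  \crr(F)\leq\sum_{i=0}^k\binom ki n^{\min(i,k-i)}.
\end{equation}
The corresponding barriers for rank methods were found by other means in \cite{EGOW,GMOW}. To our knowledge \eqref{eq:old} is the best published bound for $k\geq4$.

A flattening shows that a general tensor has cactus rank at least $(n+1)^{\lfloor k/2\rfloor}$. So the exponent of $n$ in \eqref{eq:old} is correct, but the coefficient could lie anywhere between $1$ and about $2^k$. We show that for even $k$ it equals $2^{k/2}$, up to a power of $k$.

\subsection{Main results}

The first result is an upper bound for all $k$ and $n$.

\begin{theorem}\label{thm:upper}
  There is an absolute constant $C$ such that for all $k\geq2$, $n\geq1$ and $F\in(\CC^{n+1})^{\otimes k}$ we have
  \[
    \crr(F)\leq Ck^5(2n+1)^{k/2}.
  \]
\end{theorem}

For fixed $n$, the right-hand side of \eqref{eq:old} grows like $(4n)^{k/2}$, up to a power of $k$. Hence the gain is exponential in $k$ for every $n\geq1$. As in \cite{BR,Ga}, the schemes come from local apolar algebras. The new step is to substitute general linear forms for the coordinates first. This lets us replace the multilinear monomials by a set of monomials with a much smaller apolar algebra.

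The second result shows that Theorem \ref{thm:upper} is essentially optimal.

\begin{theorem}\label{thm:lower}
  Let $k\geq 2$ be even, and let $t\geq3$ be an integer with $(n+1)^{t-2}\geq400^k$. Then a general $F\in(\CC^{n+1})^{\otimes k}$ satisfies
  \[
    \crr(F)\geq\frac{(2n+2)^{k/2}}{7k^{7/2}\sum_{i<t}\binom{k/2}{i}}.
  \]
\end{theorem}

\begin{corollary}\label{cor:main}
  Let $F\in(\CC^{n+1})^{\otimes k}$ be general, or of maximal cactus rank.
  \begin{enumerate}
    \item If $k$ is even and $n\geq400^k$, then
    \[
      \frac1{3k^6}\leq\frac{\crr(F)}{(2n)^{k/2}}\leq2Ck^5.
    \]
    \item If $k$ and $n$ both tend to infinity, and either $k$ is even or $\log n=o(k)$, then
    $\crr(F)=(\sqrt2+o(1))^k\,n^{k/2}$.
  \end{enumerate}
\end{corollary}

Theorem \ref{thm:upper} does not improve \eqref{eq:old} when $k$ is small, or when $k$ is odd and $n$ is very large. The next bound covers these cases. Let
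\[
  N_k(p)=\binom{p+\lfloor k/2\rfloor}{p}+\binom{p+\lceil k/2\rceil-1}{p}
\]
be the Bernardi--Ranestad bound for forms of degree $k$ on $\PP^p$.

\begin{theorem}\label{thm:two}
  Let $p,q\geq0$ be integers with $p+q=n_1+\dots+n_k-1$. Then every $F\in\CC^{n_1+1}\otimes\dots\otimes\CC^{n_k+1}$ satisfies
  \[
    \crr(F)\leq N_k(p)+N_k(q).
  \]
\end{theorem}

For $k=3$ this is Ga\l{}\k{a}zka's bound. For every $k\geq4$ it gives a smaller leading coefficient than \eqref{eq:old}, see Subsection \ref{sub:fixed}.

Theorems \ref{thm:upper} and \ref{thm:two} are proven in Section \ref{sec:upper}. Theorem \ref{thm:lower} and Corollary \ref{cor:main} are proven in Section \ref{sec:lower}. We do not determine the exact exponential rate when $n$ is fixed, or when $k$ is odd and $n$ is exponentially large in $k$. Section \ref{sec:examples} gives further bounds in these two ranges.

\section{Cactus rank and local schemes}

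Let $X=\PP^{n_1}\times\dots\times\PP^{n_k}$, with coordinates $x_{i,0},\dots,x_{i,n_i}$ on the $i$-th factor. Let $W=H^0(X,\mathcal O(1,\dots,1))$. It has a basis of monomials $x_a=x_{1,a_1}\cdots x_{k,a_k}$, and we call the indices $a$ \emph{words}. Tensors are elements of $W^*$.

A tensor lies in the span of a subscheme $R$ if and only if it kills every form in $W$ that vanishes on $R$. Cactus rank is invariant under $\prod_iGL_{n_i+1}$. It is also subadditive, as one sees by taking unions of schemes. When all $n_i$ equal $n$, we write $m=n+1$. Logarithms are natural.

The following is the construction of \cite{BR,Ga}, composed with a map to $X$.

\begin{lemma}\label{lem:local}
  Let $\lambda_{i,l}\in\CC[z]=\CC[z_1,\dots,z_M]$ be polynomials with $\lambda_{i,0}(0)\neq0$ for all $i$. Let $G$ be a functional on $\CC[z]$ that vanishes on all but finitely many monomials. Define $F\in W^*$ by $F(w)=G(w(\lambda))$. Then $\crr(F)$ is at most the rank of the matrix $(G(uv))$, where $u$ and $v$ run over all monomials.
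\end{lemma}

\begin{proof}
  The ideal $J=\{f\mid G(fg)=0\text{ for all }g\}$ contains a power of $(z_1,\dots,z_M)$, and its colength is the rank in question. So $\lambda$ defines a morphism $\Spec\CC[z]/J\to X$. Its scheme-theoretic image $R$ has length at most this colength. If $w\in W$ vanishes on $R$, then $w(\lambda)\in J$, and so $F(w)=0$.
\end{proof}

The next lemma shows that it is enough to bound the cactus rank on a large subspace. Note that the number of translates does not depend on $m$.

\begin{lemma}\label{lem:translates}
  Let $U\subseteq(\CC^m)^{\otimes k}$ be a subspace of dimension at least $\varphi m^k$, where $\varphi>0$. Put $s=\lceil2k/\varphi\rceil$. Then $(\CC^m)^{\otimes k}$ is a sum of $\nu=\lceil2k\varphi^{-1}\log s\rceil$ translates of $U$ under $(GL_m)^k$.
\end{lemma}

\begin{proof}
  The conclusion is an open and invariant condition on $U$. So we may replace $U$ by any point of its orbit closure in the Grassmannian. By Borel's fixed point theorem, we may assume that $U$ is spanned by the coordinate tensors indexed by a down-closed set $\Omega\subseteq\{1,\dots,m\}^k$.

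  The set $\widetilde\Omega=\{x\in(0,1]^k\mid\lceil mx\rceil\in\Omega\}$ is down-closed and has volume at least $\varphi$. Divide $(0,1]^k$ into $s^k$ equal half-open cells, indexed by $c\in\{1,\dots,s\}^k$. If the cell $c$ meets $\widetilde\Omega$ and all $c_i\geq2$, then the cell $c-(1,\dots,1)$ lies in $\widetilde\Omega$. Hence $\widetilde\Omega$ contains a proportion at least $\varphi-k/s\geq\varphi/2$ of the cells.

  Shift $\widetilde\Omega$ modulo $\mathbb Z^k$ by $\nu$ independent uniform elements of $(\frac1s\mathbb Z/\mathbb Z)^k$. A given cell is contained in none of the shifts with probability at most $(1-\varphi/2)^\nu<s^{-k}$. So some $\nu$ shifts cover the torus. If $a/m+\theta\in\widetilde\Omega$ modulo $\mathbb Z^k$, then $a+\lceil m\theta\rceil\in\Omega$ modulo $m$. Therefore $\nu$ cyclic shifts of $\Omega$ cover $\{1,\dots,m\}^k$.
\end{proof}

\section{Upper bounds on cactus rank}\label{sec:upper}

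\subsection{Free sets of monomials}

\begin{definition}
  Put $\lambda_{i,0}=1$, and let $\lambda_{i,l}$, for $1\leq l\leq n_i$, be general linear forms in $z_1,\dots,z_M$. A finite set $B$ of monomials is \emph{free} for the format $(n_1,\dots,n_k)$ if the map $W\to\CC^B$ that sends $w$ to the coefficients of $w(\lambda)$ at $B$ is surjective. We allow $n_i=0$.
\end{definition}

Surjectivity is an open condition, so it can be checked on one choice of linear forms. A subset of a free set is free. We construct free sets by a specialization in the style of the Horace method \cite{Hi}.

\begin{lemma}\label{lem:split}
  Let $n_i\geq1$ and let $z_s$ be a variable. Put
  \[
    B'=\{b/z_s\mid b\in B,\ z_s\text{ divides }b\},\qquad B''=B\setminus z_sB'.
  \]
  Suppose $B'$ is free when $n_i$ is replaced by $0$, and $B''$ is free when $n_i$ is replaced by $n_i-1$. Then $B$ is free.
\end{lemma}

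\begin{proof}
  Set $\lambda_{i,n_i}=z_s$ and keep the other forms general. The monomials $x_a$ with $a_i=n_i$ give zero coefficients at $B''$, and their span maps onto $\CC^{z_sB'}$. The span of the remaining $x_a$ maps onto $\CC^{B''}$. So $W\to\CC^B$ is block triangular with surjective diagonal blocks.
\end{proof}

Now take the format $(n,\dots,n)$, and order the pairs $(l,i)$ lexicographically. For a word $a\in\{0,\dots,n\}^k$ put
\[
  R_i(a)=\#\{(l,i')\mid a_{i'}<l\leq n,\ (l,i')<(a_i,i)\}.
\]
Call $a$ \emph{$M$-admissible} if $d=M-\sum_i(n-a_i)$ is positive. In that case define
\begin{equation}\label{eq:code}
  b_M(a)=\prod_{i\,:\,a_i\geq1}z_{d+R_i(a)}.
\end{equation}

\begin{proposition}\label{prop:free}
  The map $b_M$ is injective on $M$-admissible words, and its image is free.
\end{proposition}

\begin{proof}
  Consider any format, an integer $s\leq M$, and a word $a$ of that format with $\sum_i(n_i-a_i)<s$. We attach to them a monomial in $z_1,\dots,z_s$. Start with the monomial $1$. As long as some $n_i$ is positive, take the $i$ for which $(n_i,i)$ is largest, and make one of two steps.
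  \begin{itemize}
    \item If $a_i=n_i$, multiply the monomial by $z_s$ and replace both $a_i$ and $n_i$ by $0$.
    \item If $a_i<n_i$, decrease both $n_i$ and $s$ by one.
  \end{itemize}
  Neither step changes $s-\sum_i(n_i-a_i)$, so $s$ stays positive.

  The final monomial is divisible by the initial $z_s$ exactly when the first step is of the first kind. By Lemma \ref{lem:split} and induction on $\sum_in_i$, distinct words give distinct monomials, and these form a free set. The induction starts with the format $(0,\dots,0)$, for which $\{1\}$ is free.

  Now start from the format $(n,\dots,n)$ and $s=M$. The procedure visits the pairs $(l,i)$ with $\max(a_i,1)\leq l\leq n$ in decreasing order. At every moment, $s-d$ is the number of steps of the second kind still to be made. When $(a_i,i)$ is visited, this number is $R_i(a)$. So the procedure produces \eqref{eq:code}.
\end{proof}

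\subsection{Weights}

Give each variable $z_s$ a weight $\pi_s\in(0,1)$, and extend $\pi$ multiplicatively to monomials. The total weight of all monomials in $z_1,\dots,z_M$ is
\[
  Z_M=\prod_{s=1}^M(1-\pi_s)^{-1}.
\]

\begin{lemma}\label{lem:weights}
  Let $B$ be a free set with $\pi(b)\geq\tau>0$ for all $b\in B$. Then $W^*$ has a subspace of dimension $\#B$ on which the cactus rank is at most $2Z_M/\sqrt\tau$.
\end{lemma}

\begin{proof}
  Take the functionals $G$ that vanish on all monomials outside $B$. Since $B$ is free, the map $G\mapsto F$ of Lemma \ref{lem:local} is injective on them. If $G(uv)\neq0$, then $\pi(u)\geq\sqrt\tau$ or $\pi(v)\geq\sqrt\tau$. At most $Z_M/\sqrt\tau$ monomials have such a weight. So the non-zero entries of $(G(uv))$ are covered by that many rows together with that many columns.
\end{proof}

For the proof of Theorem \ref{thm:upper} we choose
\[
  y(s)=\sqrt{2ms/k},\qquad\pi_s=\frac1{1+2y(s)},\qquad d_0=\lceil m/k\rceil.
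\]
Pick $a\in\{0,\dots,n\}^k$ and $d\in\{1,\dots,d_0\}$ uniformly and independently, and define the random variables
\[
  M=d+\sum_i(n-a_i),\qquad\Lambda=\log Z_M-\tfrac12\log\pi(b_M(a)).
\]

\begin{proposition}\label{prop:mean}
  We have $\EE\Lambda\leq\frac k2\log(2n+1)+3$.
\end{proposition}

\begin{proof}
  Put $\eta=y(d_0)$. We first estimate the second term of $\Lambda$. The event $a_{i'}<l$ has probability $l/m$, so
  \[
    \EE[R_i\mid a_i=l]=\frac{(k-1)l(l-1)}{2m}+\frac{(i-1)l}m.
  \]
  The average of this over $i$ is $(k-1)l^2/(2m)$. The function $s\mapsto\log(1+2y(s))$ is increasing and concave. For each $l$, apply Jensen's inequality to the conditional expectation and to the average over $i$. This gives
  \begin{align*}
    \EE[-\log\pi(b_M(a))]&\leq\frac km\sum_{l=1}^n\log\bigl(1+2\sqrt{l^2+\eta^2}\bigr)\\
    &\leq\frac km\log\bigl((2m-1)!!\bigr)+\frac k{2m}\sum_{l\geq1}\log(1+\eta^2/l^2).
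  \end{align*}
  The last sum is at most $2\eta^2$. By comparison with an integral, it is also at most $4\eta$. If $m\leq k$, then $\eta^2=2m/k$, and if $m>k$, then $\eta\leq2m/k$. In both cases the sum is at most $8m/k$. Hence
  \begin{equation}\label{eq:first}
    \EE\bigl[-\tfrac12\log\pi(b_M(a))\bigr]\leq\frac k{2m}\log\bigl((2m-1)!!\bigr)+2.
  \end{equation}

  For the first term of $\Lambda$, put
  \[
    \psi(x)=\int_0^xy\log\Bigl(1+\frac1{2y}\Bigr)dy
    =\frac{x^2}2\log\Bigl(1+\frac1{2x}\Bigr)+\frac x4-\frac{\log(2x+1)}8.
  \]
  Then
  \[
    \log Z_M=\sum_{s=1}^M\log\Bigl(1+\frac1{2y(s)}\Bigr)
    \leq\int_0^M\log\Bigl(1+\frac1{2y(s)}\Bigr)ds=\frac km\psi(y(M)).
  \]
  The integral is increasing and concave in $M$, and $\EE M\leq kn/2+d_0$. Using $\psi'\leq1/2$, we obtain
  \begin{equation}\label{eq:second}
    \EE\log Z_M\leq\frac km\psi\bigl(\sqrt{mn+\eta^2}\bigr)
    \leq\frac km\psi(\sqrt{mn})+\frac{d_0}{2\sqrt{mn}}
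    \leq\frac km\psi(\sqrt{mn})+1.
  \end{equation}

  The function $x/2-\psi(x)$ is increasing, and its value at $\sqrt2$ is $0.2186\ldots$ Since $\sqrt2\leq\sqrt{mn}\leq m-\frac12$, we get $\psi(\sqrt{mn})\leq m/2-0.468$. Stirling's formula gives $(2m-1)!!\leq\sqrt2\,(2m/e)^m$. Therefore
  \[
    \psi(\sqrt{mn})+\tfrac12\log\bigl((2m-1)!!\bigr)\leq\tfrac m2\log(2m)-0.294\leq\tfrac m2\log(2m-1).
  \]
  The last step holds because $\frac m2\log\frac{2m}{2m-1}\leq\log\frac43<0.288$ for $m\geq2$. As $2m-1=2n+1$, adding \eqref{eq:first} and \eqref{eq:second} proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
  The variable $M$ takes at most $kn+d_0\leq(k^2+1)d_0$ values, and the pair $(a,M)$ determines $d$. Put
  \[
    \Lambda'=\Lambda-\tfrac k2\log m+\tfrac12\log(k^2+1).
  \]
  Each $b_M$ is injective and $Z_M\geq1$, so
  \[
    \EE e^{-2\Lambda'}=\frac1{(k^2+1)d_0}\sum_{(a,M)}\frac{\pi(b_M(a))}{Z_M^2}\leq1.
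  \]
  In particular $\EE\max(-\Lambda',0)\leq1$. By Proposition \ref{prop:mean}, $\EE\Lambda'\leq\mu$, where
  \[
    \mu=\tfrac k2\log\tfrac{2n+1}{m}+\tfrac12\log(k^2+1)+3
  \]
  is positive and $O(k)$. Thus $\EE\max(\Lambda',0)\leq\mu+1$. By Markov's inequality, $\Lambda'\leq\mu+2$ with probability at least $1/(\mu+2)$. This event means that
  \begin{equation}\label{eq:good}
    Z_M\,\pi(b_M(a))^{-1/2}\leq e^5(2n+1)^{k/2}.
  \end{equation}

  Hence, for some fixed $M$, inequality \eqref{eq:good} holds for at least $\varphi m^k$ admissible words, where $\varphi^{-1}=(\mu+2)(k^2+1)=O(k^3)$. By Proposition \ref{prop:free} their monomials are distinct and form a free set. Lemma \ref{lem:weights} gives a subspace of $W^*$ of dimension at least $\varphi m^k$ on which the cactus rank is at most $2e^5(2n+1)^{k/2}$. By Lemma \ref{lem:translates}, every tensor is a sum of $O(k^4\log k)$ elements of translates of this subspace. Subadditivity finishes the proof.
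\end{proof}

\subsection{Two projected Veronese varieties}\label{sub:two}

Here the format is arbitrary, and $|a|=a_1+\dots+a_k$. Let $\lambda_{i,l}$, for $0\leq l\leq n_i$, be general affine-linear polynomials in $p$ variables, and put
\[
  K_p=\{w\in W\mid w(\lambda)=0\}.
\]
The variety parametrized by $\lambda$ is known as a multiview variety. Part (2) below reflects the known shape of its generic initial ideal, see \cite{AST,CDG}.

\begin{lemma}\label{lem:multiview}\leavevmode
  \begin{enumerate}
    \item Every $F\in K_p^\perp$ has $\crr(F)\leq N_k(p)$.
    \item Every non-zero $w\in K_p$ involves a monomial $x_a$ with $|a|>p$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For (1), write $F(w)=G(w(\lambda))$, where $G$ vanishes on the monomials of degree greater than $k$. If $G(uv)\neq0$, then $\deg u\leq\lfloor k/2\rfloor$ or $\deg v\leq\lceil k/2\rceil-1$. Apply Lemma \ref{lem:local}.

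  For (2), let $x_a$ occur in $w$ with $|a|$ maximal, and suppose $|a|\leq p$. By generality there is a point of $\CC^p$ at which the $|a|$ polynomials $\lambda_{i,l}$ with $l<a_i$ vanish and no $\lambda_{i,a_i}$ does. Every other monomial of $w$ vanishes there. So $w(\lambda)\neq0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
  Let $K_q'$ be obtained from $K_q$ by reversing the order of the coordinates in each factor. Each of its non-zero elements involves some $x_a$ with $\sum_in_i-|a|>q$, that is, with $|a|\leq p$.

  Let $g_t\in\prod_iGL_{n_i+1}$ multiply $x_{i,l}$ by $t^l$. As $t\to\infty$, the space $g_tK_p$ tends to a subspace of $\langle x_a\mid|a|>p\rangle$, and $g_t^{-1}K_q'$ tends to a subspace of $\langle x_a\mid|a|\leq p\rangle$. So the two spaces intersect trivially for large $t$. Then
  \[
    W^*=(g_tK_p)^\perp+(g_t^{-1}K_q')^\perp,
  \]
  and Lemma \ref{lem:multiview}(1) applies to both summands.
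\end{proof}

\section{Lower bound on cactus rank}\label{sec:lower}

In this section $k=2j$ and $X=(\PP^n)^k$. Let $L_i$ be the span of $x_{i,0},\dots,x_{i,n}$, and let $V=L_1\oplus\dots\oplus L_k$. We write $S^lV$ for the polynomials of total degree $l$ in the Cox ring, so that $W=L_1\cdots L_k\subseteq S^kV$.

Suppose that the tensors of cactus rank at most $r$ are dense in $W^*$. To prove Theorem \ref{thm:lower}, we have to bound $r$ from below.

\subsection{The kernel of a catalecticant}

The description of the tangent space to a catalecticant locus used in the next proof is classical, see \cite[Chapter 3]{IK}.

\begin{lemma}\label{lem:square}
  There is a subspace $I\subseteq S^jV$ of codimension at most $r$ with $I^2\cap W=0$.
\end{lemma}

\begin{proof}
  Let $F$ lie in the span of a scheme $R$ of length at most $r$. Trivializing the $k$ hyperplane bundles on $R$ gives a ring homomorphism $S^\bullet V\to H^0(\mathcal O_R)$, and $F$ factors through its restriction to $W$. So $F$ extends to a functional $G$ on $S^kV$ whose catalecticant, the form $(u,v)\mapsto G(uv)$ on $S^jV$, has rank at most $r$.

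  Hence, for some $r'\leq r$, a component of the locus of functionals with catalecticant of rank exactly $r'$ dominates $W^*$. Its tangent space at a general point $G$ surjects onto $W^*$. Let $I$ be the kernel of the catalecticant of $G$. A tangent vector to the variety of bilinear forms of rank $r'$ vanishes on the kernel of the form at the base point. So every tangent vector at $G$ kills $I^2$. It follows that every functional on $W$ kills $I^2\cap W$.
\end{proof}

We next remove the directions in which $I^\perp$ is concentrated. Put $\kappa=2kr/m$. For a subspace $V'\subseteq V$, let $\rho(V')$ be the codimension of $I\cap S^jV'$ in $S^jV'$. Choose $V'$ minimizing $\rho(V')+\kappa\codim V'$. Comparison with $V$ gives $\rho(V')\leq r$ and $\codim V'\leq m/(2k)$.

Let $H=(V')^*$ and $D=\dim H\leq km$. We identify $(S^lV')^*$ with the space $\Sym^lH\subseteq H^{\otimes l}$ of symmetric tensors. Put $I'=I\cap S^jV'$ and
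\[
  E=(I')^\perp\subseteq\Sym^jH,\qquad\mathcal T=(I'^2)^\perp\subseteq\Sym^kH.
\]
Then $\dim E\leq r$. The product of the spaces $L_i\cap V'$ lies in $W$, so it meets $I'^2$ trivially. Therefore
\begin{equation}\label{eq:big}
  \dim\mathcal T\geq\Bigl(m-\frac m{2k}\Bigr)^k\geq\frac{m^k}2.
\end{equation}
For a subspace $K\subseteq H$, the image of $E$ in $(H/K)^{\otimes j}$ has dimension $\rho(K^\perp)$. So the minimality of $V'$ gives
\begin{equation}\label{eq:stable}
  \dim\ker\bigl(E\to(H/K)^{\otimes j}\bigr)\leq\kappa\dim K.
\end{equation}

\subsection{Choice of a Hermitian metric}

A Hermitian metric on $H$ induces one on each $H^{\otimes l}$. Let $P$ be the orthogonal projection of $H^{\otimes j}$ onto $E$. Let $\gamma$ be the partial trace of $P$ over all factors but one. It is a positive semidefinite operator on $H$, with trace $\dim E$.

The proof of the next lemma is an argument of Kempf--Ness type \cite{KN}. Compare \cite{Fo} for configurations of vectors and \cite{De} for tensors.

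\begin{lemma}\label{lem:metric}
  There is a metric on $H$ for which all eigenvalues of $\gamma$ are at most $2\kappa$.
\end{lemma}

\begin{proof}
  Fix a metric $h_0$ on $H$ and a basis of $E$. An $h_0$-orthonormal basis $e_1,\dots,e_D$ gives coordinates on $H^{\otimes j}$, indexed by sequences $\tau\in\{1,\dots,D\}^j$. For a set $T$ of $\dim E$ sequences, let $p_T$ be the corresponding Pl\"ucker coordinate of $E$. Call $T$ \emph{light} if
  \[
    \#\{\tau\in T\mid\min\tau\leq c\}\leq\kappa c\quad\text{for }c=1,\dots,D.
  \]

  Apply \eqref{eq:stable} to $K=\langle e_1,\dots,e_c\rangle$. It says that the coordinates with $\min\tau>c$ span a subspace of $E^*$ of codimension at most $\kappa c$. Build a basis of $E^*$ out of coordinates, extending it through these subspaces as $c$ decreases. This gives a light $T$ with $p_T\neq0$. By compactness of the unitary group, there is $\varepsilon>0$ such that $\sum_{T\text{ light}}|p_T|^2\geq\varepsilon$ for all orthonormal bases.

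  Let $h\leq h_0$ be a metric, and let $\Gamma(h)$ be the Gram determinant of the fixed basis of $E$ with respect to $h$. Diagonalize $h$ in an $h_0$-orthonormal basis, with eigenvalues $e^{-w_c}$, where $w_1\geq\dots\geq w_D\geq0$. The Cauchy--Binet formula gives
  \[
    \Gamma(h)=\sum_T|p_T|^2e^{-w(T)},\qquad w(T)=\sum_{\tau\in T}(w_{\tau_1}+\dots+w_{\tau_j}).
  \]
  For light $T$, summation by parts gives $w(T)\leq j\sum_{\tau\in T}w_{\min\tau}\leq j\kappa\sum_cw_c$. Hence $\Gamma(h)\geq\varepsilon(\det h)^{j\kappa}$, with the determinant taken relative to $h_0$.

  So $\log\Gamma(h)-2j\kappa\log\det h$ tends to infinity as $\det h\to0$, and it attains a minimum on the set of metrics $h\leq h_0$. Take a minimizer $h$ and an $h$-unit vector $v$. Multiply $h$ by $1-s$ on $\CC v$, and keep it unchanged on $v^\perp$. For small $s\geq0$ we stay in the same set of metrics. The derivative of our function at $s=0$ is $-j\langle v,\gamma v\rangle+2j\kappa$, and it must be non-negative.
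\end{proof}

From now on we use this metric. It gives
\begin{equation}\label{eq:gamma}
  D\tr\gamma^2\leq km\cdot2\kappa r=4k^2r^2.
\end{equation}

\subsection{A trace estimate}

For a $j$-element set $A\subseteq\{1,\dots,k\}$, let $P_A$ be the operator on $H^{\otimes k}$ that applies $P$ to the factors in $A$. Fix $A_0=\{1,\dots,j\}$ and $A_1=\{j,\dots,2j-1\}$, which have one element in common. Consider the positive semidefinite operator
\[
  Q=P_{A_0}P_{A_0^c}+P_{A_0}P_{A_1}P_{A_0}.
\]
By \eqref{eq:gamma},
\begin{equation}\label{eq:trace}
  \tr Q=(\dim E)^2+D\tr\gamma^2\leq5k^2r^2.
\end{equation}

\begin{lemma}\label{lem:path}
  Every unit vector $G\in\mathcal T$ satisfies $\langle G,QG\rangle\geq1/(2k^4)$.
\end{lemma}

\begin{proof}
  Put $\alpha=\|P_{A_0}P_{A_0^c}G\|$ and $\beta=\|P_{A_1}P_{A_0}G\|$, so that $\langle G,QG\rangle=\alpha^2+\beta^2$. Since $G$ is symmetric, $\|P_{A'}P_AG\|$ depends only on $\#(A\cap A')$.

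  The tensor $G$ kills $I'\otimes I'$, so it lies in $E\otimes\Sym^jH+\Sym^jH\otimes E$. Thus
  \[
    (1-P_A)(1-P_{A^c})G=0\quad\text{for every }A.
  \]
  The projections $P_A$ and $P_{A^c}$ commute, so this implies $\|P_AG-P_{A^c}G\|^2=1-\alpha^2$.

  Suppose $A'$ is obtained from $A$ by exchanging one element. Then $\#(A\cap A'^c)=1$, and
  \begin{align*}
    \tfrac12\|P_AG-P_{A'}G\|^2&=\operatorname{Re}\langle P_AG,(1-P_{A'})G\rangle\\
    &=\operatorname{Re}\langle P_AG,\ P_{A'^c}G-P_{A'}P_{A'^c}G\rangle\leq\beta+\alpha.
  \end{align*}
  One passes from $A$ to $A^c$ in $j$ exchanges, so the triangle inequality gives $1-\alpha^2\leq2j^2(\alpha+\beta)$. As $\alpha\leq1$, we get $\alpha+\beta\geq1/(2j^2+1)\geq4/(3k^2)$. Hence $\alpha^2+\beta^2\geq8/(9k^4)$.
\end{proof}

Let $\Pi_l$ be the orthogonal projection of $H^{\otimes l}$ onto $\Sym^lH$.

\begin{lemma}\label{lem:trace}
  For every integer $t\geq1$,
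  \[
    \tr(\Pi_kQ)\leq\frac{5k^3r^2}{2^k}\Bigl(\sum_{i<t}\binom ji\Bigr)^2+2k^2e^{2k}\,r\,m^{j+2-t}.
  \]
\end{lemma}

\begin{proof}
  Let $\sigma_i$ exchange $i$ factors in $A_0$ with $i$ factors in $A_0^c$, and put $Q'=(\Pi_j\otimes\Pi_j)Q(\Pi_j\otimes\Pi_j)$. The operator $\Pi_k$ is the average of all permutations. Grouping them into double cosets of $\mathfrak S_j\times\mathfrak S_j$, we get
  \[
    \tr(\Pi_kQ)=\sum_{i=0}^j\omega_i\tr(\sigma_iQ'),\qquad
    \omega_i=\binom ji^2\Big/\binom kj,\qquad\sum_i\omega_i=1.
  \]
  For $i<t$ we use $|\tr(\sigma_iQ')|\leq\tr Q'\leq\tr Q$. Together with \eqref{eq:trace} and $\binom kj\geq2^k/k$, this gives the first term.

  Now let $i\geq t$. Expand $P_{A_1}$ in the $D^2$ matrix units on the $j$-th factor. This writes $Q'$ as a sum of $D^2+1\leq2k^2m^2$ operators $Y\otimes Y'$ on $H^{\otimes j}\otimes H^{\otimes j}$. In each of them $Y=PYP$ and $Y'=\Pi_jY'\Pi_j$, and both have operator norm at most $1$.

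  We have $\tr(\sigma_i(Y\otimes Y'))=\tr(Y_iY_i')$, where the subscript denotes the partial trace over the $j-i$ factors that $\sigma_i$ does not move. The trace norm of $Y_i$ is at most that of $Y$, hence at most $r$. The partial trace $Y_i'$ can be computed in an orthonormal basis of $\Sym^{j-i}H$. So its operator norm is at most
  \[
    \dim\Sym^{j-i}H\leq\frac{(2km)^{j-i}}{(j-i)!}\leq e^{2k}m^{j-t}.
  \]
  Therefore $|\tr(\sigma_iQ')|\leq2k^2m^2\cdot r\cdot e^{2k}m^{j-t}$, which gives the second term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
  We may assume $r\leq(2m)^j$. Since $Q$ is positive semidefinite, \eqref{eq:big} and Lemma \ref{lem:path} give
  \[
    \tr(\Pi_kQ)\geq\frac{m^k}{4k^4}.
  \]
  For $k\geq2$ we have $16k^6\leq32^k$, so $m^{t-2}\geq400^k\geq16k^6\,2^je^{2k}$. Hence the second term in Lemma \ref{lem:trace} is at most $m^k/(8k^4)$. The first term is then at least $m^k/(8k^4)$, that is,
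  \[
    r^2\geq\frac{(2m)^k}{40k^7\bigl(\sum_{i<t}\binom ji\bigr)^2}.
  \]
  For any smaller $r$, the tensors of cactus rank at most $r$ lie in a proper closed subset of $W^*$. As $\sqrt{40}<7$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
  The upper bounds follow from Theorem \ref{thm:upper}. For the lower bound in (1), take $t=3$, so that $\sum_{i<3}\binom ji\leq k^2/2$.

  For (2) with $k$ even, take $t=2+\lceil k\log400/\log m\rceil$. Then $t=o(k)$, and so $\sum_{i<t}\binom ji=e^{o(k)}$.

  For odd $k$, contract the last factor with a fixed non-zero linear form. This does not increase the cactus rank, as one sees by projecting a spanning scheme to the other factors. It takes a general tensor to a general tensor of order $k-1$. Using the even case, we lose only a factor $\sqrt{2n}=e^{o(k)}$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Tensors of fixed order}\label{sub:fixed}

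Apply Theorem \ref{thm:two} to $(\PP^n)^k$ with $|p-q|\leq1$. For $k=4$ we obtain
\[
  \crr(F)\leq4n^2+8n+2,
\]
while \eqref{eq:old} gives $6n^2+8n+2$.

In general, put $j=\lfloor k/2\rfloor$. For even $k$, the coefficient of $n^j$ is $2(k/2)^j/j!$ in Theorem \ref{thm:two} and $\binom kj$ in \eqref{eq:old}. For odd $k$, both numbers are doubled. The first is strictly smaller whenever $j\geq2$, because $k\,(k/2)^{j-1}<k(k-1)\cdots(k-j+1)$. The first few coefficients are as follows.

\begin{center}
  \begin{tabular}{c|cccccc}
    $k$ & $3$ & $4$ & $5$ & $6$ & $7$ & $8$\\
    \hline
    bound \eqref{eq:old} & $6$ & $6$ & $20$ & $20$ & $70$ & $70$\\
    Theorem \ref{thm:two} & $6$ & $4$ & $25/2$ & $9$ & $343/12$ & $64/3$
  \end{tabular}
\end{center}

\subsection{Binary tensors}

For $n=1$ the bound \eqref{eq:old} is $2^k$, the dimension of the whole space. Theorem \ref{thm:upper} replaces the base $2$ by $\sqrt3$. Constant weights give more: every $F\in(\CC^2)^{\otimes k}$ satisfies
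\[
  \crr(F)=O\bigl(k^3(8/5)^k\bigr).
\]

To see this, fix $0\leq l\leq k$ and put $M=k-l+1$. The $\binom kl$ words with $l$ ones are $M$-admissible. By Proposition \ref{prop:free} they give a free set of monomials of degree $l$. Lemma \ref{lem:weights}, with all $\pi_s=1/4$, yields a subspace of dimension $\binom kl$ on which the cactus rank is at most $2(4/3)^M2^l$. By Lemma \ref{lem:translates},
\[
  \crr(F)\leq O(k^2)\,\frac{2^k}{\binom kl(3/4)^{k-l}(1/2)^l}.
\]
By the binomial theorem, the denominator is at least $(5/4)^k/(k+1)$ for some $l$.

\subsection{Tensors of odd order}

Let $k=2j+1$, and let $c_k$ be the upper limit of $\max_F\crr(F)/n^j$ as $n\to\infty$. Then
\[
  (\sqrt2-o(1))^k\leq c_k\leq1.57^k\qquad\text{for large }k,
\]
while \eqref{eq:old} gives the base $2$. The lower bound follows from Corollary \ref{cor:main}(1) by contracting one factor.

For the upper bound, take $p=\lfloor2kn/5\rfloor$ in Lemma \ref{lem:multiview}. By part (1), the cactus rank on $K_p^\perp$ is at most $N_k(p)$, and
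\[
  \lim_{n\to\infty}\frac{N_k(p)}{n^j}=\frac{2(2k/5)^j}{j!}=\bigl(\sqrt{4e/5}+o(1)\bigr)^k.
\]
By part (2), $\dim K_p^\perp$ is at least the number of words with $|a|\leq p$. As $n\to\infty$, the proportion of such words tends to the volume of $\{x\in[0,1]^k\mid\sum_ix_i\leq2k/5\}$. By Cram\'er's large deviation theorem, the $k$-th root of this volume tends to
\[
  \inf_{u>0}\frac{e^{2u/5}(1-e^{-u})}{u}=0.9410\ldots
\]
Since $\sqrt{4e/5}/0.941<1.57$, Lemma \ref{lem:translates} gives the claim. We do not know whether the true base for odd order is larger than $\sqrt2$.

\end{document}
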